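\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ccM}{\mathscr{M}}
\newcommand{\Sob}{\mathsf{H}}
\newcommand{\jap}[1]{\langle #1\rangle}
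\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Construction and spectrum of the Anderson Hamiltonian\\ on $\R^2$ and $\R^3$ through a Riccati factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of Hsu and Labb\'e~\cite{HsL24} on the Anderson Hamiltonian with white noise potential on $\R^2$ and $\R^3$. We write the renormalised operator as $D^*D+U$, where $D$ is a first order operator built from continuous functions and $U$ is a continuous function of sublinear growth. Self-adjointness, strong resolvent convergence and the link with the parabolic Anderson model then follow from two energy estimates. The spectrum is identified by adding a constant to the noise on a large ball. The two dimensions are treated together, and all stochastic estimates are proved in full.
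\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$ and let $\xi$ be a white noise on $\R^d$. The subject of this article is the Anderson Hamiltonian, formally given by
\[ \cH=-\Delta+\xi\;,\quad\text{on }L^2(\R^d)\;. \]
The potential is too rough for this formula to be taken literally. Fix an even function $\varrho\in C_c^\infty(\R^d;\R)$ of integral one, supported in the unit ball, and put $\varrho_\eps:=\eps^{-d}\varrho(\cdot/\eps)$ and $\xi_\eps:=\xi*\varrho_\eps$ for $\eps\in(0,1)$. The problem is to find deterministic constants $C_\eps$ for which
\[ \cH_\eps:=-\Delta+\xi_\eps+C_\eps \]
has a self-adjoint limit as $\eps\downarrow0$. Likewise, the solution of the parabolic Anderson model (PAM) $\partial_tu=\Delta u-u\xi$ started from $f$ means the limit in probability of the classical solutions of
\begin{equation}\label{eq:PAM}
\partial_tu_\eps=\Delta u_\eps-(\xi_\eps+C_\eps)u_\eps\;,\qquad u_\eps(0)=f\;.
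\end{equation}
Hairer and Labb\'e constructed this solution on $\R^2$ in~\cite{HL15} and on $\R^3$ in~\cite{HL18}.

\medskip

In finite volume the operator is bounded below. It was built in~\cite{AC15,Lab19,GUZ20} with paracontrolled calculus or regularity structures. Matsuda and van Zuijlen~\cite{MvZ22} and Mouzard and Ouhabaz~\cite{MO23} later obtained it from its quadratic form, by means of the exponential transform of~\cite{HL15}.

On the whole space there is no lower bound. Ugurcan~\cite{Ugu22} and Ueki~\cite{Uek25} gave paracontrolled constructions on $\R^2$, and Ueki determined the spectrum. Hsu and Labb\'e~\cite{HsL24} covered both dimensions by applying a theorem of Klein and Landau~\cite{KL81} to the solution theory of (PAM), which for $d=3$ rests on regularity structures. Ferdinand, Mackowiak and Minguella~\cite{FMM26} recently extended this route to the full subcritical regime, solving the equation by the flow approach. Closer to our method is the work of Mouzard and Zachhuber~\cite{MZ26}, who solve Schr\"odinger equations with white noise potential on $\R^2$ and $\R^3$ using an exponential transform and energy bounds.

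Our first aim is an elementary proof of~\cite[Theorem 1]{HsL24}. We write $L^2_c$ for the set of compactly supported functions in $L^2(\R^d)$.

\begin{theorem}\label{th:construction}
Let $d\in\{2,3\}$ and let $C_\eps$ be the constants defined in~\eqref{eq:constants}. There is a random self-adjoint operator $\cH$ on $L^2(\R^d)$ with the following properties.
\begin{enumerate}
\item As $\eps\downarrow0$, $\cH_\eps\to\cH$ in probability in the strong resolvent sense.
\item Almost surely, $L^2_c\subset\cD(e^{-t\cH})$ for all $t\ge0$.
\item For $t\ge0$ and $f\in L^2_c$, $u_\eps(t)\to e^{-t\cH}f$ in probability in $L^2(\R^d)$. Thus $e^{-t\cH}f$ is the solution of (PAM) started from $f$.
\end{enumerate}
\end{theorem}

The convergence of $u_\eps$ is part of the conclusion and is not taken from~\cite{HL15,HL18}. Lemma~\ref{lem:constants} shows that the theorem also holds with the constants of~\cite{HsL24}.

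The proof is based on the Riccati representation
\begin{equation}\label{eq:Riccati}
\xi_\eps+C_\eps=\dv(\nabla W_\eps+A_\eps)+|\nabla W_\eps+A_\eps|^2+U_\eps\;,
\end{equation}
in which $W_\eps$, $A_\eps$ and $U_\eps$ converge as \emph{continuous functions} and $U_\eps$ grows sublinearly. It says that $\cH_\eps=D_\eps^*D_\eps+U_\eps$ with $D_\eps=e^{W_\eps}\nabla e^{-W_\eps}-A_\eps$. There are two steps:
\[
\begin{array}{ccccc}
\text{Noise}&\overset{(1)}{\longrightarrow}&\text{Riccati triple}&\overset{(2)}{\longrightarrow}&\text{Operator and semigroup}\\
\xi&&(W,A,U)&&\cH,\ e^{-t\cH}
\end{array}
\]

Step (2) is deterministic and occupies Section~\ref{sec:operator}. Since $D$ obeys the same Leibniz rule as $\nabla$, cutoff arguments designed for smooth potentials apply to $D^*D+U$. No growth condition on $W$ or $A$ is needed.

Step (1) is carried out in Section~\ref{sec:anderson}. After the exponential transform, the remaining singular term is the product of the exponential of a Gaussian field with a polynomial in the noise. Its Wiener chaos expansion is explicit, and the inequalities of H\"older and Young bound it. The dimension enters only through the fact that $(1+|k|)^{-1}\in L^p(\R^d)$ for $p>3$. We use no regularity structures, paraproducts or Besov spaces, and we do not need the Klein--Landau theorem.

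Several ideas in these steps are borrowed. Riccati factorisations of operators with distributional potentials are studied in~\cite{KPST05,JMV11}, and Hryniv and Mykytyuk~\cite{HM11} use them to prove self-adjointness on the line. The splitting of $\cH$ into a positive operator and a slowly growing potential appears for $d=2$ in~\cite{Ugu22}. The cutoff argument is the classical proof of Sears' theorem, see~\cite{BS91,Ole99}. The semigroup bound is a Davies--Gaffney estimate~\cite{Dav92} with the time-dependent weight of~\cite{HL15}. Our $W$ is the second order exponent used on the torus in~\cite{MO23}. Smoothing at a position-dependent scale follows~\cite{GH19,MZ26}.

\medskip

We also reprove~\cite[Theorem 2]{HsL24}.

\begin{theorem}\label{th:spectrum}
For $d\in\{2,3\}$, the spectrum of $\cH$ equals $\R$ with probability one.
\end{theorem}

Hsu and Labb\'e adapt an argument of Kotani~\cite{Kot85}. This requires the topological support of the enhanced noise, which for $d=3$ comes from the work of Hairer and Sch\"onbauer~\cite{HS22}. We keep only two of their ingredients, ergodicity and the Cameron--Martin theorem. The spectrum is a deterministic set, so it is unchanged when a constant is added to $\xi$ on a large ball. Letting the ball grow shows that it is invariant under all translations of $\R$. The details are in Section~\ref{sec:spectrum}.

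\subsubsection*{Notations}

We write $(f,g)=\int f\bar g$ and $\|f\|$ for the inner product and the norm of $L^2=L^2(\R^d;\C)$, and $\Sob^1$, $\Sob^1_0$, $\Sob^1_{\rm loc}$ for the usual Sobolev spaces. The dot product on $\C^d$ is bilinear. We set $\jap{x}:=(1+|x|^2)^{1/2}$ and $B_R:=\{|x|<R\}$. We fix $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$, and put $\chi_R:=\chi(\cdot/R)$. The symbol $\lesssim$ hides a deterministic constant that does not depend on $\eps$.

Let $\omega(x):=\jap{x}^{1/10}$. For $\alpha\in(0,1)$, $\cC^\alpha$ is the completion of $C_c^\infty$ for the weighted H\"older norm
\[ \|f\|_{\cC^\alpha}:=\sup_x\frac{|f(x)|}{\omega(x)}+\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{\omega(x)\,|x-y|^\alpha}\;. \]
Its elements take values in $\R$ or $\R^d$, according to the context.

\section{Self-adjoint realisation of a factorised operator}\label{sec:operator}

Let $\ccM$ be the set of triples $q=(W,A,U)$ of continuous functions on $\R^d$, with values in $\R$, $\R^d$ and $\R$, such that $U(x)/\jap x\to0$ at infinity. We set
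\[ K=K(q):=\sup_x|U(x)|/\jap x\;. \]
We say that $q_n\to q$ if $W_n\to W$ and $A_n\to A$ locally uniformly and $\sup_x|U_n(x)-U(x)|/\jap x\to0$. This topology is metrisable and separable.

Fix $q\in\ccM$. For $u=e^Wv$ with $v\in\Sob^1_{\rm loc}$, define $Du:=e^W(\nabla v-Av)$. For smooth $\phi$ we have the Leibniz rule
\begin{equation}\label{eq:Leibniz}
D(\phi u)=\phi\,Du+u\nabla\phi\;.
\end{equation}
Consider the form
\[ \cE(u,\varphi):=\int Du\cdot\overline{D\varphi}+Uu\bar\varphi\;. \]
Given $u,g\in L^2$ and an open set $O$, we say that \emph{$\cL u=g$ in $O$} if $e^{-W}u\in\Sob^1_{\rm loc}(O)$ and $\cE(u,\varphi)=(g,\varphi)$ for every $\varphi\in e^W\Sob^1$ with compact support in $O$. This determines $g$ on $O$.

\begin{definition}
The domain of $H(q)$ is the set of $u\in L^2$ such that $\cL u=g$ in $\R^d$ for some $g\in L^2$. For such $u$ we set $H(q)u:=g$.
\end{definition}

We also need Dirichlet approximations. Since $W,A,U$ are bounded on $B_R$, the form $\cE$ with domain $e^W\Sob^1_0(B_R)$ is densely defined, bounded below and closed in $L^2(B_R)$. It is therefore the form of a self-adjoint operator $H_R(q)$~\cite[Theorem VIII.15]{RS80}, which we extend by $0$ on $L^2(\R^d\setminus B_R)$. Every $u$ in its domain satisfies $\cL u=H_R(q)u$ in $B_R$. We put $H_\infty(q):=H(q)$.

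\subsection{The resolvent}

\begin{lemma}\label{lem:cutoff}
Let $R\ge1$ and suppose that $\cL u=g$ in $B_{2R}$. Then, with constants depending only on $\chi$,
\[ \|\chi_RDu\|^2\lesssim(1+K)R\,(\|u\|^2+\|g\|^2)\;,\qquad|\Im(g,\chi_R^2u)|\lesssim R^{-1}\|u\|\,\|\chi_RDu\|\;. \]
\end{lemma}

\begin{proof}
Testing with $\varphi=\chi_R^2u$ and using~\eqref{eq:Leibniz} gives
\[ (g,\chi_R^2u)=\|\chi_RDu\|^2+2(\chi_RDu,u\nabla\chi_R)+\int U\chi_R^2|u|^2\;. \]
The middle term is $O(R^{-1}\|u\|\,\|\chi_RDu\|)$. The last term is real and at least $-3KR\|u\|^2$. The real part yields the first bound and the imaginary part yields the second.
\end{proof}

\begin{proposition}\label{prop:resolvent}
Let $q\in\ccM$.
\begin{enumerate}
\item The operator $H(q)$ is self-adjoint.
\item If $q_n\to q$ and $R_n\in(0,\infty]$ tends to $\infty$, then $H_{R_n}(q_n)\to H(q)$ in the strong resolvent sense.
\item Suppose that $W$ and $A$ are smooth, and let $V:=\dv(\nabla W+A)+|\nabla W+A|^2+U$. Then $-\Delta+V$ is essentially self-adjoint on $C_c^\infty$ with closure $H(q)$, and $H_R(q)$ is its Dirichlet realisation on $B_R$.
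\end{enumerate}
\end{proposition}

\begin{proof}
Write $H=H(q)$. For $u\in\cD(H)$, Lemma~\ref{lem:cutoff} gives $\Im(Hu,\chi_R^2u)=O(R^{-1/2})$, so $(Hu,u)$ is real. Hence $H$ is symmetric, and for $z\in\C\setminus\R$
\begin{equation}\label{eq:Im}
\Im\big((H-z)u,u\big)=-\Im z\;\|u\|^2\;.
\end{equation}
In particular $H-z$ is injective.

Let $H_n:=H_{R_n}(q_n)$ be as in item 2, and assume for the moment that each $H_n$ is self-adjoint. Given $f\in L^2$, the sequence $u_n:=(H_n-z)^{-1}f$ is bounded in $L^2$. Let $u$ be the weak limit of a subsequence. Fix $R\ge1$. For large $n$, Lemma~\ref{lem:cutoff} applies to $q_n$ and $u_n$ with $g=f+zu_n$. Since $K(q_n)$ is bounded, it shows that $v_n:=e^{-W_n}u_n$ is bounded in $\Sob^1(B_R)$. Along the subsequence, $v_n$ therefore converges weakly to $e^{-W}u$ in $\Sob^1(B_R)$, and $D_nu_n$ converges weakly to $Du$ in $L^2(B_R)$.

Now take $\psi\in\Sob^1$ with compact support, and set $\varphi_n:=e^{W_n}\psi$ and $\varphi:=e^W\psi$. Then $\varphi_n\to\varphi$, $U_n\varphi_n\to U\varphi$ and $D_n\varphi_n\to D\varphi$ strongly in $L^2$. We can thus pass to the limit in
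\[ \cE_n(u_n,\varphi_n)=(f+zu_n,\varphi_n)\;, \]
which gives $u\in\cD(H)$ and $(H-z)u=f$. By injectivity, the whole sequence $u_n$ converges weakly to $u$. By~\eqref{eq:Im} for $H_n$ and for $H$,
\[ \|u_n\|^2=-\frac{\Im(f,u_n)}{\Im z}\longrightarrow-\frac{\Im(f,u)}{\Im z}=\|u\|^2\;, \]
so the convergence is strong.

The choice $q_n=q$, $R_n=n$ shows that $H\pm i$ are onto. The domain of $H$ is dense: if $(H-i)u$ is orthogonal to it, then $u=0$ by~\eqref{eq:Im}. This proves item 1. Our temporary assumption therefore always holds, which proves item 2.

For item 3, let $\Gamma:=\nabla W+A$. Then $Du=\nabla u-\Gamma u$, and for compactly supported $\varphi$
\[ \cE(u,\varphi)=\int\nabla u\cdot\nabla\bar\varphi-\Gamma\cdot\nabla(u\bar\varphi)+(|\Gamma|^2+U)u\bar\varphi=\int\nabla u\cdot\nabla\bar\varphi+Vu\bar\varphi\;. \]
This identifies $H_R(q)$. If $u\in L^2$ and $(-\Delta+V)u\in L^2$, then $\Delta u\in L^2_{\rm loc}$ and so $u\in\Sob^1_{\rm loc}$. Hence $H(q)$ is the adjoint of the restriction of $-\Delta+V$ to $C_c^\infty$, and item 1 concludes.
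\end{proof}

\subsection{The semigroup}

As $H(q)$ need not be bounded below, we need a uniform integrability argument to pass from resolvents to semigroups.

\begin{lemma}\label{lem:UI}
Let $H_n,H$ be self-adjoint with $H_n\to H$ in the strong resolvent sense, and let $t\ge0$. If $\|e^{-2tH_n}f\|\le M<\infty$ for all $n$, then $f\in\cD(e^{-tH})$ and $e^{-tH_n}f\to e^{-tH}f$.
\end{lemma}

\begin{proof}
The function $g_N(\lambda):=\min(e^{-t\lambda},N)$ is bounded and continuous, so $g_N(H_n)\to g_N(H)$ strongly~\cite[Theorem VIII.20]{RS80}. Hence $\|g_N(H)^2f\|\le M$, and $\|e^{-2tH}f\|\le M$ by monotone convergence. Since $0\le e^{-t\lambda}-g_N(\lambda)\le e^{-2t\lambda}/N$, we obtain $f\in\cD(e^{-tH})$ and $\limsup_n\|e^{-tH_n}f-e^{-tH}f\|\le2M/N$ for every $N$.
\end{proof}

\begin{proposition}\label{prop:semigroup}
Let $q\in\ccM$, $t\ge0$ and $f\in L^2_c$. Then $f\in\cD(e^{-tH(q)})$. If $q_n\to q$ and $R_n\in(0,\infty]$ tends to $\infty$, then $e^{-tH_{R_n}(q_n)}f\to e^{-tH(q)}f$ in $L^2$.
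\end{proposition}

\begin{proof}
Let $R<\infty$ be such that $f$ is supported in $B_R$. For $s\in[0,t]$, put $u(s):=e^{-sH_R(q)}f$ and $\psi(s,x):=K(t-s)\jap x$. Then $\partial_s\psi\le U$ and $|\nabla\psi|\le Kt$. For $s>0$, $u(s)$ lies in the domain of $H_R(q)$, and~\eqref{eq:Leibniz} gives
\begin{align*}
\frac12\frac{d}{ds}\|e^\psi u\|^2&=\int e^{2\psi}|u|^2\,\partial_s\psi-\Re\cE(u,e^{2\psi}u)\\
&=\int e^{2\psi}\Big((\partial_s\psi-U+|\nabla\psi|^2)|u|^2-|Du+u\nabla\psi|^2\Big)\le K^2t^2\|e^\psi u\|^2\;.
\end{align*}
By Gronwall's lemma,
\begin{equation}\label{eq:heat}
\|e^{-tH_R(q)}f\|\le e^{K^2t^3}\,\|e^{Kt\jap\cdot}f\|\;,\qquad t\ge0\;.
\end{equation}
The right side does not depend on $R$. By Proposition~\ref{prop:resolvent} and Lemma~\ref{lem:UI}, $f\in\cD(e^{-tH(q)})$ and~\eqref{eq:heat} holds for $R=\infty$ too. Since $K(q_n)$ is bounded, Lemma~\ref{lem:UI} then applies to $H_{R_n}(q_n)$ for large $n$.
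\end{proof}

\section{The Anderson Hamiltonian in dimensions two and three}\label{sec:anderson}

We work on $\Omega=\mathcal S'(\R^d)$ with the law $\P$ of white noise. In Subsection~\ref{subsec:triple} we derive~\eqref{eq:Riccati} and reduce the convergence of its coefficients to that of five explicit fields. Subsection~\ref{subsec:stochastic} proves that these fields converge. Subsection~\ref{subsec:proof} completes the proof of Theorem~\ref{th:construction}.

\subsection{The Riccati triple of white noise}\label{subsec:triple}

Let $G:=(1-\Delta)^{-1}$. Both $G$ and $\nabla G$ are convolutions with integrable, exponentially decaying kernels. Omitting the index $\eps$ on random fields, we define
\begin{equation}\label{eq:fields}
\begin{aligned}
X&:=-G\xi_\eps\;,&Y&:=G\big(|\nabla X|^2-c_\eps\big)\;,\\
P&:=2\nabla X\cdot\nabla Y+|\nabla Y|^2\;,\qquad&Z&:=G\big(e^{2X}(P-c'_\eps)\big)\;.
\end{aligned}
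\end{equation}
The constants are those that make $Y$ and $Z$ centred:
\begin{equation}\label{eq:constants}
c_\eps:=\E|\nabla X(0)|^2\;,\qquad c'_\eps:=\frac{\E[e^{2X(0)}P(0)]}{\E[e^{2X(0)}]}\;,\qquad C_\eps:=c_\eps+c'_\eps\;.
\end{equation}
For fixed $\eps$, these fields and $e^{\pm2X}$ are smooth and stationary, and all their derivatives have finite moments of every order. Indeed, this holds for the Gaussian fields $\xi_\eps$ and $X$, hence for $e^{\pm2X}$, and it is preserved by products, derivatives and $G$. By Sobolev embedding and the Borel--Cantelli lemma, such a field and its derivatives almost surely grow more slowly than any positive power of $\jap x$. In particular it lies in every $\cC^\alpha$.

Set $W:=X+Y$. Since $\Delta X=\xi_\eps+X$ and $\Delta Y=Y-|\nabla X|^2+c_\eps$, we have
\[ \Delta W+|\nabla W|^2=\xi_\eps+c_\eps+W+P\;. \]
Moreover $P-c'_\eps=e^{-2X}(Z-\Delta Z)$. Therefore
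\begin{equation}\label{eq:preRiccati}
\xi_\eps+C_\eps=\Delta W+|\nabla W|^2-W+e^{-2X}(\Delta Z-Z)\;.
\end{equation}
The next result contains all the stochastic estimates that we need.

\begin{proposition}\label{prop:fields}
As $\eps\downarrow0$, the fields $X$, $e^{-2X}$, $Z$ and $\nabla Z$ converge in probability in $\cC^{1/5}$, and $Y$ converges in probability in $\cC^{9/10}$.
\end{proposition}

To turn~\eqref{eq:preRiccati} into~\eqref{eq:Riccati} we must deal with $e^{-2X}\Delta Z=e^{-2W}e^{2Y}\dv\nabla Z$. Since $\frac9{10}+\frac15>1$, the product $e^{2Y}\dv\nabla Z$ is of Young type. We compute it by extending both factors to one more variable, as is done for Jacobians in~\cite{BN11}.

\begin{lemma}\label{lem:Young}
To each function $Y\in\cC^{9/10}$ and vector field $F\in\cC^{1/5}$ one can associate a vector field $\cA$ and a function $\cB$ with the following properties. The map $(Y,F)\mapsto(\cA/\omega^3,\cB/\omega^6)$ is continuous into the space of bounded continuous functions. If $Y$ and $F$ are smooth, then so are $\cA$ and $\cB$, and
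\begin{equation}\label{eq:Young}
e^{2Y}\dv F=\dv(e^{2Y}\cA)+e^{2Y}\cB\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda:=\omega^{-2}$, so that $\lambda\le1$ and $|\nabla\lambda|\le1$. For $f\in\cC^\alpha$ and $t\in[0,1]$ set
\[ f_t(x):=\int f\big(x-t\lambda(x)y\big)\varrho(y)\,dy\;. \]
Then $f_0=f$, and for $t>0$ we have $f_t(x)=f*\varrho_r(x)$ with $r=t\lambda(x)$. The kernels $\partial_r\varrho_r$ and $\nabla\varrho_r$ have integral zero, vanish outside $B_r$ and have $L^1$ norm $O(1/r)$. Consequently
\begin{equation}\label{eq:ext1}
|\partial_tf_t|+|\nabla f_t|\lesssim\|f\|_{\cC^\alpha}\,\omega\,(t\lambda)^{\alpha-1}\le\|f\|_{\cC^\alpha}\,\omega^3\,t^{\alpha-1}\;.
\end{equation}
The choice of $\lambda$ also gives a bound without weight:
\begin{equation}\label{eq:ext2}
|Y_t-Y|\lesssim\|Y\|_{\cC^{9/10}}\,\omega\lambda^{9/10}\le\|Y\|_{\cC^{9/10}}\;.
\end{equation}
Define
\begin{align*}
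\cA&:=-\int_0^1e^{2(Y_t-Y)}\,\partial_tF_t\,dt\;,\\
\cB&:=e^{2(Y_1-Y)}\dv F_1-2\int_0^1e^{2(Y_t-Y)}\big(\partial_tY_t\,\dv F_t-\nabla Y_t\cdot\partial_tF_t\big)\,dt\;.
\end{align*}
The exponentials are bounded by~\eqref{eq:ext2}. By~\eqref{eq:ext1}, the two integrands are $O(\omega^3t^{-4/5})$ and $O(\omega^6t^{-9/10})$, and $\dv F_1=O(\omega^3)$. So $\cA/\omega^3$ and $\cB/\omega^6$ are bounded and continuous. The same bounds applied to differences show that they are locally Lipschitz in $(Y,F)$.

If $Y$ and $F$ are smooth, then $Y_t(x)$ and $F_t(x)$ are smooth on $[0,1]\times\R^d$, and
\[ \partial_t\big(e^{2Y_t}\dv F_t\big)=\dv\big(e^{2Y_t}\partial_tF_t\big)+2e^{2Y_t}\big(\partial_tY_t\,\dv F_t-\nabla Y_t\cdot\partial_tF_t\big)\;. \]
Integration over $t\in[0,1]$ gives~\eqref{eq:Young}.
\end{proof}

Apply the lemma to $Y$ and $F=\nabla Z$, and define $Q_\eps:=(W,A,U)$ by
\begin{equation}\label{eq:Q}
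W=X+Y\;,\qquad A:=e^{-2X}\cA\;,\qquad U:=e^{-2X}(\cB-Z)-W-|A|^2\;.
\end{equation}

\begin{proposition}\label{prop:Q}
The triple $Q_\eps$ is smooth and satisfies~\eqref{eq:Riccati}. As $\eps\downarrow0$, it converges in probability in $\ccM$ to a limit $Q$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Young},
\[ e^{-2X}\Delta Z=e^{-2W}\dv(e^{2W}A)+e^{-2X}\cB=\dv A+2\nabla W\cdot A+e^{-2X}\cB\;. \]
Inserting this in~\eqref{eq:preRiccati} and completing the square gives~\eqref{eq:Riccati}. By Lemma~\ref{lem:Young}, the functions $W/\omega$, $A/\omega^4$ and $U/\omega^8$ depend continuously, in the supremum norm, on the five fields of Proposition~\ref{prop:fields}. As $\omega(x)^8=\jap x^{4/5}$, convergence in $\ccM$ follows.
\end{proof}

\subsection{The stochastic estimates}\label{subsec:stochastic}

We follow the usual scheme of Fourier kernels and hypercontractivity, as presented for instance in~\cite{MWX16}. In the frequency variables $k,l,r$, all integrals, convolutions and norms $\|\cdot\|_p$ refer to $(2\pi)^{-d}$ times Lebesgue measure.

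For $f\in L^2((\R^d)^n)$ with inverse Fourier transform $\check f$, let $I(f)(x)$ be the multiple Wiener--It\^o integral $I_n$ of $(y_1,\dots,y_n)\mapsto\check f(x-y_1,\dots,x-y_n)$. Write $\Sigma k:=k_1+\dots+k_n$. Translating the field $I(f)$ by $x$, or applying $\nabla$ or $G$ to it, multiplies the kernel $f$ by $e^{ix\cdot\Sigma k}$, $i\Sigma k$ or $\jap{\Sigma k}^{-2}$ respectively. We use three standard facts; for the first two see~\cite[Chapter 1]{Nua06}.

\emph{Hypercontractivity.} For $p\ge2$, whether or not $f$ is symmetric,
\begin{equation}\label{eq:hyper}
\|I(f)(x)\|_{L^p(\P)}\le p^{n/2}\sqrt{n!}\,\|f\|_2\;.
\end{equation}

\emph{Product formula.} For symmetric kernels $f,f'$ of orders $n,n'$,
\begin{equation}\label{eq:product}
I(f)I(f')=\sum_{j\ge0}j!\binom nj\binom{n'}jI(f\otimes_jf')\;,\qquad f\otimes_jf'(k,l):=\int_{(\R^d)^j}f(k,r)f'(l,-r)\,dr\;.
\end{equation}
We write $\otimes$ for $\otimes_0$. Vector-valued kernels are multiplied with the dot product.

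\emph{Multiplication by an exponential} (Gjessing's lemma, see~\cite[Section 2.10]{HOUZ10}). Let $\eta\in L^2(\R^d;\R)$ and let $\Phi$ be a random variable such that $\Phi(\xi+\eta)=\sum_jI_j(\phi_j)$, the sum being finite. Then
\begin{equation}\label{eq:Gjessing}
e^{\xi(\eta)}\Phi(\xi)=\E[e^{\xi(\eta)}]\sum_{n\ge0}\sum_j\frac1{n!}\,I_{n+j}(\eta^{\otimes n}\otimes\phi_j)\;.
\end{equation}
To check this, pair both sides with the variables $e^{\xi(\zeta)-\|\zeta\|^2/2}$, $\zeta\in L^2(\R^d;\R)$, which span a dense subspace of $L^2(\P)$. By the Cameron--Martin formula, both pairings equal $e^{\|\eta\|^2/2+(\eta,\zeta)}\sum_j(\phi_j,\zeta^{\otimes j})$.

\medskip

For a kernel $f=f^\eps$ of order $n\ge1$ depending on $\eps$, let $S[f]$ be the density on $\R^d$ of the image of the measure $\sup_\eps|f^\eps|^2\,dk_1\cdots dk_n$ under the map $\Sigma$. Then
\begin{equation}\label{eq:S}
S[f\otimes f']\le S[f]*S[f']\;,\qquad S[f+f']\le2S[f]+2S[f']\;.
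\end{equation}

\begin{lemma}\label{lem:Kolmogorov}
Let $0<\alpha<\gamma<1$ and let $\Phi_\eps=\sum_{n\ge1}I(F_n^\eps)$ be random elements of $\cC^\alpha$. Suppose that each $F_n^\eps$ converges pointwise as $\eps\downarrow0$ and that, for some $C<\infty$,
\[ \int S[F_n](k)\,\jap k^{2\gamma}\,dk\le\frac{C^n}{(n!)^2}\;,\qquad n\ge1\;. \]
Then $\Phi_\eps$ converges in probability in $\cC^\alpha$.
\end{lemma}

\begin{proof}
Take $p>\max(10d,d/(\gamma-\alpha))$ and set
\[ \delta:=\sum_{n\ge1}p^{n/2}\sqrt{n!}\,\big\|\jap{\Sigma k}^\gamma(F_n^\eps-F_n^{\eps'})\big\|_2\;. \]
The $n$th term is at most $2(pC)^{n/2}/\sqrt{n!}$, and it tends to $0$ as $\eps,\eps'\downarrow0$ by dominated convergence. So $\delta\to0$. Let $\Psi:=\Phi_\eps-\Phi_{\eps'}$. By~\eqref{eq:hyper} and the bound $|e^{ix\cdot k}-e^{iy\cdot k}|\le2|x-y|^\gamma|k|^\gamma$,
\[ \|\Psi(x)\|_{L^p(\P)}\le\delta\;,\qquad\|\Psi(x)-\Psi(y)\|_{L^p(\P)}\le2\delta|x-y|^\gamma\;. \]
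Since $(\gamma-\alpha)p>d$, Kolmogorov's continuity theorem shows that the $\alpha$-H\"older norm of $\Psi$ on any ball of radius $2$ has $p$th moment $O(\delta^p)$. Summing over the balls centred on $\Z^d$, we get $\E\|\Psi\|_{\cC^\alpha}^p\lesssim\delta^p\sum_{x\in\Z^d}\omega(x)^{-p}\lesssim\delta^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Set
\[ w(k):=\jap k^{-1}\;,\qquad g(k):=k\,w(k)^2\;,\qquad J:=w*w^3\;,\qquad\sigma:=w^2\,(w^2*w^2)\;. \]
As $d\le3$, we have $w\in L^p$ for all $p>3$. By Young's inequality, the same holds for $J$ and $w^2*w^2$, including $p=\infty$. With H\"older's inequality we obtain
\begin{equation}\label{eq:integrability}
w,J\in L^4\cap L^\infty\;,\qquad\sigma\in L^p\quad\text{for all }p>1\;.
\end{equation}
We will also use $|g|\le w$ and
\begin{equation}\label{eq:g}
|g(k)-g(l)|\le|k-l|\,w(k)w(l)\;.
\end{equation}
Indeed, expanding the squares gives $|g(k)-g(l)|^2+(w(k)^2-w(l)^2)^2=|k-l|^2w(k)^2w(l)^2$.

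\medskip
\emph{Step 1: the fields $X$, $e^{-2X}$ and $Y$.} We have $X=I(h)$, $\nabla X=I(a)$ and, by~\eqref{eq:product}, $\nabla Y=I(b)$, where
\[ h(k):=-\hat\varrho(\eps k)\,w(k)^2\;,\qquad a(k):=ik\,h(k)\;,\qquad b(k,l):=ig(k+l)\,\big(a(k)\cdot a(l)\big)\;. \]
These kernels converge pointwise. The kernel $h$ is real and even, $a$ is odd, and $b$ is symmetric with $b(-k,-l)=-b(k,l)$. Moreover
\begin{equation}\label{eq:hab}
|h|\lesssim w^2\;,\qquad|a|\lesssim w\;,\qquad|b(k,l)|\lesssim w(k+l)w(k)w(l)\;,\qquad S[b]\lesssim\sigma\;.
\end{equation}
Fix $\gamma\in(\frac15,\frac14)$. Then $\int w^{4-2\gamma}<\infty$, so Lemma~\ref{lem:Kolmogorov} applies to $X$ with $\alpha=\frac15$. Since $\jap{\Sigma k}\le n\prod_i\jap{k_i}$, it also applies to the series in
\[ e^{-2X}=e^{2\|h\|_2^2}\Big(1+\sum_{n\ge1}\frac{(-2)^n}{n!}I(h^{\otimes n})\Big)\;, \]
and the constant $\|h\|_2$ converges. The kernel of $Y$ is $w(k+l)^2\,a(k)\cdot a(l)$, for which $S\lesssim w^2\sigma$. By~\eqref{eq:integrability} and H\"older's inequality, $\int\sigma w^{2-2\gamma'}<\infty$ for every $\gamma'<1$. So $Y$ converges in $\cC^{9/10}$.

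\medskip
\emph{Step 2: the chaos expansion of $e^{2X}(P-c'_\eps)$.} Fix $x$ and let $\eta:=2\check h(x-\cdot)$, so that $\xi(\eta)=2X(x)$. Under the shift $\xi\mapsto\xi+\eta$, the variables $\nabla X(x)$ and $\nabla Y(x)$ become
\[ I(a)(x)+2\,a\otimes_1h\qquad\text{and}\qquad I(b)(x)+I(m)(x)+4\,b\otimes_2(h\otimes h)\;,\qquad m:=4\,b\otimes_1h\;. \]
Both constant terms vanish by parity. Hence $P(x)$ becomes the value at $x$ of
\[ I(b)\cdot I(b)+2I(b)\cdot I(a+m)+I(2a+m)\cdot I(m)=f_0+\sum_{j=1}^4I(f_j)\;. \]
Here $f_0$ is a constant and, by~\eqref{eq:product},
\begin{align*}
f_4&=b\otimes b\;,&f_3&=2\,b\otimes(a+m)\;,\\
f_2&=4\,b\otimes_1b+(2a+m)\otimes m\;,&f_1&=4\,b\otimes_1(a+m)\;.
\end{align*}
Taking expectations in~\eqref{eq:Gjessing} with $\Phi=P(x)$ shows that $f_0=c'_\eps$. The same formula with $\Phi=P(x)-c'_\eps$ then gives
\begin{equation}\label{eq:expansion}
e^{2X}(P-c'_\eps)=e^{2\|h\|_2^2}\sum_{n\ge1}I(F_n)\;,\qquad F_n:=\sum_{j=1}^{\min(4,n)}\frac{(2h)^{\otimes(n-j)}\otimes f_j}{(n-j)!}\;.
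\end{equation}

\medskip
\emph{Step 3: the four contractions.} From~\eqref{eq:hab}, using H\"older's inequality in the second line and the Cauchy--Schwarz inequality in the third,
\begin{align*}
|m(k)|&\lesssim w(k)\int w(k+r)w(r)^3\,dr=w(k)J(k)\;,\\
|b\otimes_1m(k)|&\lesssim w(k)\int w(k+r)w(r)^2J(r)\,dr\le\|w\|_4^3\,\|J\|_4\,w(k)\;,\\
|b\otimes_1b(k,l)|&\lesssim w(k)w(l)\int w(k+r)w(l-r)w(r)^2\,dr\le\sqrt{\sigma(k)\sigma(l)}\;.
\end{align*}
Only the last contraction needs a cancellation. We have
\[ b\otimes_1a(k)=i\int\Big(\big(g(k+r)-g(r)\big)\cdot a(-r)\Big)\,\big(a(k)\cdot a(r)\big)\,dr\;, \]
because the subtracted term is odd in $r$, and is integrable for fixed $\eps$. By~\eqref{eq:g},
\[ |b\otimes_1a(k)|\lesssim|k|\,w(k)\int w(k+r)w(r)^3\,dr\le J(k)\;. \]
In each case the integrand converges pointwise and has an integrable bound independent of $\eps$. So the four contractions converge pointwise, and so do the kernels $f_j$ and $F_n$.

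\medskip
\emph{Step 4: the fields $Z$ and $\nabla Z$.} By~\eqref{eq:S}, \eqref{eq:hab} and Step 3,
\begin{align*}
S[f_4]&\lesssim\sigma*\sigma\;,&S[f_3]&\lesssim\sigma*w^2\;,\\
S[f_2]&\lesssim\sigma*\sigma+w^2*(wJ)^2\;,&S[f_1]&\lesssim J^2+w^2\;.
\end{align*}
All these functions lie in $L^2$. For $J^2+w^2$ this is~\eqref{eq:integrability}. For $\sigma*\sigma$, $\sigma*w^2$ and $w^2*(wJ)^2$ it is Young's inequality in $L^{4/3}*L^{4/3}$, $L^{10/9}*L^{5/3}$ and $L^2*L^1$ respectively. Since $S[h]\lesssim w^4\in L^1$ and $n!/(n-j)!\le n^4$, one more use of~\eqref{eq:S} and Young's inequality gives
\[ \|S[F_n]\|_2\le C^n/(n!)^2 \]
for some constant $C$. Applying $G$ or $\nabla G$ to~\eqref{eq:expansion} multiplies $F_n$ by $w(\Sigma k)^2$ or $ig(\Sigma k)$. Both factors have modulus at most $w(\Sigma k)$, and
\[ \int S[F_n]\,w^{2-2\gamma}\le\|S[F_n]\|_2\,\|w^{2-2\gamma}\|_2\;. \]
The last norm is finite because $4-4\gamma>3$. By Lemma~\ref{lem:Kolmogorov}, $Z$ and $\nabla Z$ converge in $\cC^{1/5}$.
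\end{proof}

\subsection{The self-adjoint operator}\label{subsec:proof}

With $Q$ from Proposition~\ref{prop:Q}, we define
\[ \cH:=H(Q)\;. \]

\begin{proof}[Proof of Theorem~\ref{th:construction}]
By Proposition~\ref{prop:resolvent}, $\cH$ is self-adjoint. For $z\notin\R$ and $f\in L^2$, the map $q\mapsto(H(q)-z)^{-1}f$ is continuous, so $(\cH-z)^{-1}f$ is a random variable. By~\eqref{eq:Riccati} and item 3 of the same proposition, $\cH_\eps=H(Q_\eps)$. Since $Q_\eps\to Q$ in probability, item 1 of the theorem follows. Proposition~\ref{prop:semigroup} gives item 2, and shows that $e^{-t\cH_\eps}f\to e^{-t\cH}f$ in probability for $f\in L^2_c$.

It remains to check that $e^{-t\cH_\eps}f=u_\eps(t)$, and we may assume that $f\ge0$. Let $\beta$ be a Brownian motion with generator $\Delta$. The classical solution of~\eqref{eq:PAM} is given by the Feynman--Kac formula
\[ u_\eps(t,x)=\mathbf E_x\Big[f(\beta_t)\exp\Big(-\int_0^t\big(\xi_\eps(\beta_s)+C_\eps\big)\,ds\Big)\Big]\;. \]
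If $f$ is supported in $B_R$, then $e^{-tH_R(Q_\eps)}f$ is the same expectation restricted to paths that stay in $B_R$ up to time $t$, see~\cite[Chapter 1]{Szn98}. As $R\to\infty$, it increases to $u_\eps(t)$. It also converges to $e^{-t\cH_\eps}f$, by Proposition~\ref{prop:semigroup}.
\end{proof}

Finally, we compare $C_\eps$ with other renormalisation constants.

\begin{lemma}\label{lem:constants}
Let $\tilde u_\eps$ solve~\eqref{eq:PAM} with deterministic constants $\tilde C_\eps$ in place of $C_\eps$. Suppose that, for some $t>0$ and $f\in C_c^\infty$, $(\tilde u_\eps(t),f)$ converges in probability to a limit which is not almost surely zero. Then $\tilde C_\eps-C_\eps$ has a finite limit $c$, and Theorem~\ref{th:construction} holds with $\tilde C_\eps$ and $\cH+c$ in place of $C_\eps$ and $\cH$.
\end{lemma}

\begin{proof}
We have $\tilde u_\eps(t)=e^{-t(\tilde C_\eps-C_\eps)}u_\eps(t)$, and $(u_\eps(t),f)\to(e^{-t\cH}f,f)>0$ in probability. The deterministic factor $e^{-t(\tilde C_\eps-C_\eps)}$ must therefore converge to a finite, non-zero limit. For the second claim, add $\tilde C_\eps-C_\eps$ to the component $U$ of $Q_\eps$ in the proof above.
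\end{proof}

The solution of (PAM) considered in~\cite{HsL24} is a limit of such $\tilde u_\eps$, and it tends to $f$ as $t\downarrow0$. So the lemma applies: that solution is $e^{-t(\cH+c)}f$, and the operator of~\cite{HsL24} is $\cH+c$.

\section{Identification of the spectrum}\label{sec:spectrum}

We now display the dependence of $\cH$ on the noise. For $x\in\R^d$, let $\cT_x$ be the translation $f\mapsto f(\cdot-x)$, acting on $L^2$ and on $\Omega$.

\begin{lemma}\label{lem:covariance}
Let $x\in\R^d$ and $\phi\in C_c^\infty(\R^d;\R)$. Almost surely,
\[ \cH(\cT_x\xi)=\cT_x\,\cH(\xi)\,\cT_x^{-1}\;,\qquad\cH(\xi+\phi)=\cH(\xi)+\phi\;. \]
\end{lemma}

\begin{proof}
The law of $\cT_x\xi$ is $\P$. The law of $\xi+\phi$ is equivalent to $\P$ by the Cameron--Martin theorem, because $\phi\in L^2$. So the convergence in probability of $\cH_\eps$ to $\cH$ persists when both are evaluated at $\cT_x\xi$ or at $\xi+\phi$. Almost surely,
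\[ \cH_\eps(\cT_x\xi)=\cT_x\,\cH_\eps(\xi)\,\cT_x^{-1}\;,\qquad\cH_\eps(\xi+\phi)=\cH_\eps(\xi)+\phi*\varrho_\eps=H\big(Q_\eps+(0,0,\phi*\varrho_\eps)\big)\;. \]
Let $\eps\downarrow0$. By Proposition~\ref{prop:resolvent}, the last operator converges to $H(Q+(0,0,\phi))=\cH(\xi)+\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
For $\lambda\in\R$, let $\delta(\lambda)$ be the distance from $\lambda$ to the spectrum of $\cH$. By the spectral theorem,
\[ \delta(\lambda)=\inf_{u\in\cD(\cH),\,\|u\|=1}\|(\cH-\lambda)u\|\;,\qquad\big(1+\delta(\lambda)^2\big)^{-1/2}=\|(\cH-\lambda-i)^{-1}\|\;. \]
The second formula shows that $\delta(\lambda)$ is measurable. By Lemma~\ref{lem:covariance}, it is almost surely unchanged when $\xi$ is translated by a fixed unit vector. This translation is ergodic for $\P$, so $\delta(\lambda)$ is almost surely equal to a constant $\delta_0(\lambda)$. This is the classical argument of Pastur~\cite{Pas80}.

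Fix $\lambda,\mu\in\R$. For each integer $n\ge1$, the law of $\xi+(\lambda-\mu)\chi_n$ is equivalent to $\P$. So the spectrum of the operator built from this noise is also at distance $\delta_0(\lambda)$ from $\lambda$, almost surely. By Lemma~\ref{lem:covariance}, almost surely,
\[ \big\|\big(\cH+(\lambda-\mu)\chi_n-\lambda\big)u\big\|\ge\delta_0(\lambda)\,\|u\|\qquad\text{for all }n\ge1\text{ and }u\in\cD(\cH)\;. \]
As $n\to\infty$, the left side tends to $\|(\cH-\mu)u\|$. Hence $\delta_0(\mu)\ge\delta_0(\lambda)$. Since $\lambda$ and $\mu$ are arbitrary, $\delta_0$ is constant.

Almost surely, the continuous function $\delta$ is therefore constant on the rationals, and so on $\R$. It vanishes on the spectrum of $\cH$, which is not empty. Thus $\delta\equiv0$, and the spectrum is $\R$.
\end{proof}

\end{document}
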